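# Doubly Transitive Codes Achieve BEC Capacity Under Block-MAP Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every sequence of doubly transitive binary linear codes with limiting rate in $(0,1)$ achieves the capacity of the binary erasure channel (BEC) under block-MAP decoding. This covers the extended quadratic residue codes and all affine-invariant codes. Below capacity, the block erasure probability is exponentially small in the minimum distance. The main step is a criterion for arbitrary transitive codes of length $N$: polynomially small bit erasure probability gives vanishing block erasure probability, unless a slightly larger invariant code has a word of weight $O(\log N)$. We exclude such words using the classification of doubly transitive groups. We also show that some abelian codes known to achieve capacity under bit-MAP decoding fail to do so under block-MAP decoding.

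## I. Introduction

Symmetry alone can force a linear code to perform well on the BEC. Kudekar et al. [1] proved that doubly transitive codes achieve capacity under bit-MAP decoding. Kumar, Calderbank and Pfister [2] weakened the symmetry required, and Natarajan and Krishnan [3] applied their criterion to Berman codes and to a large family of abelian codes.

These general results control the bit erasure probability $P_b$. Shannon's notion of reliability concerns the probability $P_B$ of losing the codeword. Whether $P_B$ also vanishes is the first open question of [3], and [1] leaves the same gap for doubly transitive codes.

*Prior Work.* For doubly transitive codes, [1] gives $P_b\le N^{-\alpha}$, where $\alpha$ tends to $0$ as the rate approaches capacity. This is too weak for a union bound over the coordinates. Block decoding is obtained in [1] for codes of distance $N^{1-o(1)}$, such as BCH codes, and for Reed-Muller (RM) codes through their much larger automorphism group.

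Pfister, Sprumont and Zémor [4] pass from bits to blocks when small subcodes have supports much larger than their dimensions. Zhang [5] does so by concatenation, which changes the code. Far more is known for RM codes [6]–[8]. We are not aware of an earlier block-MAP capacity theorem even for quadratic residue codes.

*Current Work.* Our main result needs no hypothesis beyond that of the bit-MAP theorem of [1].

**Theorem I.1.** *Consider binary linear codes with doubly transitive automorphism groups, lengths $N\to\infty$ and rates tending to $R\in(0,1)$. Then $d_{\min}/\ln N\to\infty$, and for every erasure probability $p\in(0,1-R)$,*
$$P_B(p)=\exp(-\Theta(d_{\min})).$$

It rests on the following criterion, which uses only transitivity.

**Theorem I.2.** *Let $0<p<p^*<1$ and $0<\alpha\le1$. There are $K$ and $N_0$ with the following property. Let $\mathscr C$ be a binary linear code of length $N\ge N_0$, invariant under a transitive group $G$. Suppose that*

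1. *$P_b(p^*)\le N^{-\alpha}$, and*
2. *every $G$-invariant linear code that contains $\mathscr C$ and has dimension at most $\dim\mathscr C+N^{1-\alpha/2}$ has minimum distance greater than $K\ln N$.*

*Then $P_b(p)\le N^{-2}$, and hence $P_B(p)\le 1/N$.*

Theorem I.1 depends on the classification of finite simple groups. Theorem I.2 does not, and neither do the quadratic residue and affine-invariant cases of Theorem I.1.

By [9], the block error probability of a linear code on a binary memoryless symmetric (BMS) channel with Bhattacharyya parameter $Z$ is at most $P_B(Z)$. This gives a consequence beyond erasures.

**Corollary I.1.** *The codes of Theorem I.1 have vanishing block error probability on every BMS channel with $Z<1-R$.*

### A. Differences from Bit-MAP Decoding

The weaker symmetry used in [2], [3] does not suffice for block decoding.

*Example I.1.* Let $A=\mathbb Z_3^2$ and $0\ne g\in A$. Let $a\in\mathbb F_2[A^m]$ be the indicator of the $2m$ points having one entry $\pm g$ and all other entries $0$. Its Fourier transform at $(j_1,\dots,j_m)$ is the parity of $|\{k:g\cdot j_k\neq0\}|$.

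The ideal generated by $a$ therefore has rate tending to $1/2$. Its zero-set is preserved by permuting the $j_k$ and by doubling any one of them. By [3, Theorem IV.3], $P_b(p)\to0$ for $p<1/2$. However, $a$ has at least $9^m/(4m^2)$ disjoint translates, each erased with probability $p^{2m}$. Thus $P_B(p)\to1$ for $p>1/3$. ∎

Condition 2 of Theorem I.2 cannot be replaced by a polynomial lower bound on the distance of $\mathscr C$ itself.

*Example I.2.* Take an extended BCH code of length $M=2^w$, distance at least $M^{1/4}$ and redundancy at most $wM^{1/4}$. Repeat each bit $w$ times. The resulting code is transitive, and $P_b(p)\le p^w$ is polynomially small for every $p<1$. For $p>2^{-3/4}$, the completely erased blocks outnumber the parity checks with high probability, so $P_B(p)\to1$. ∎

### B. Overview of the Main Results and Organization

*Section II* collects the tools.

*Section III* proves Theorem I.2. Erasing one more coordinate enlarges the set of unrecoverable bits by a word of a punctured code. If these words are long, Talagrand's isoperimetric inequality forces a steep threshold. This use of isoperimetry is due to Tillich and Zémor [10].

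The difficulty is that puncturing creates short words. We show that their locations are predictable, and that a transitive code cannot have many erased codewords in predictable places. Short words can then be absorbed at a cost of a factor $O(\log N)$.

*Section IV* proves the distance bound and deduces Theorem I.1. The argument of Katz and Trevisan [11] for locally decodable codes gives only $d_{\min}=\Omega(\log N)$, so the structure of the groups is needed here.

*Notation.* Codes are binary and linear, and vectors are identified with their supports. For a set $X$ of coordinates, $\mathscr C(X)$ is the subcode supported in $X$. Its dimension is $\nu(X)$, and the union of its words is $T(X)$. The function $\nu$ is superadditive on disjoint sets, and removing one point lowers it by at most $1$.

Let $\sigma:\mathbb F_2^N\to\mathbb F_2^N/\mathscr C$ be the syndrome map. The syndromes of vectors supported in $X$ form a space $W(X)$ of dimension $|X|-\nu(X)$.

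The random set $E_p$ contains each coordinate independently with probability $p$. For a transitive code and any coordinate $x$,
$$P_b(p)=\Pr(x\in T(E_p)),\qquad P_B(p)=\Pr(T(E_p)\ne\varnothing).$$
A *packing* is a family of pairwise disjoint sets.

## II. Preliminary Results

### A. Inequalities for Independent Bits

We use Harris's inequality: conditioning independent bits on a decreasing event cannot raise the mean of an increasing function. We also use the following four facts.

**(F1)** *Small-set expansion* [12, Chapter 10]. Let $(\xi_i,\xi_i')$ be independent pairs of bits. Suppose the bits in each pair are identically distributed and nonnegatively correlated, and each of their four values has probability at least $\lambda>0$. There is $c=c(\lambda)\in(0,1]$ such that every set $A$ satisfies
$$\Pr(\xi\in A,\ \xi'\in A)\le\Pr(\xi\in A)^{1+c}.$$

**(F2)** *Talagrand's concentration inequality* [13, Theorem 7.7.1]. Fix a family of nonempty sets of size at most $\ell$. Let $\pi$ be the largest size of a packing of its members inside $E_p$. Then
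$$\Pr(\pi\le b/2)\,\Pr(\pi\ge b)\le e^{-b/(16\ell)}$$
for every positive integer $b$. The cited theorem applies because $\pi$ is $1$-Lipschitz and $\pi\ge b$ is certified by $\ell b$ coordinates.

For an increasing event $A$, call a bit *pivotal* at $\xi\in A$ if changing it takes $\xi$ out of $A$. Let $h_A$ count the pivotal bits, with $h_A=0$ outside $A$.

**(F3)** *Margulis–Russo formula* [12, Section 8.4]. If a group of bits shares the bias $t$, then $t\,\partial_t\Pr(A)$ is the expected number of pivotal bits in that group.

**(F4)** *Talagrand's isoperimetric inequality* [14]. If all biases lie in $[\lambda,1-\lambda]$, there are $\kappa,\mu_0>0$, depending only on $\lambda$, such that $\mu=\Pr(A)\le\mu_0$ implies
$$\mathbb E\sqrt{h_A}\ge\kappa\,\mu\sqrt{\ln(1/\mu)}.$$

The inequality is stated in [14] for equal biases. To obtain (F4), independently make each bit fair with probability $2\lambda$, and otherwise freeze it at a random value that restores its bias. Let $\tilde\mu$ be the probability of $A$ given the frozen bits. By (F1), $\mathbb E\tilde\mu^2\le\mu^{1+c}$, so $\mathbb E[\tilde\mu;\ \tilde\mu\le2\mu^c]\ge\mu/2$. Now apply the inequality for fair bits on this event.

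### B. Averaging over the Automorphism Group

**Lemma II.1.** *Let $G$ preserve $\mathscr C$, and let the syndromes $\sigma(ga)$, $g\in G$, span a space of dimension $D>0$. For any subspace $W$ of syndromes, the fraction of $g\in G$ with $\sigma(ga)\in W$ is at most $(\dim W)/D$.*

*Proof.* Choose $g_1,\dots,g_D$ such that the $\sigma(g_ia)$ are independent. For each $g$, the vectors $\sigma(gg_ia)$ are independent, so at most $\dim W$ of them lie in $W$. Average over $g$. ∎

Take $a$ of weight one and $W=W(X)$. For a transitive code of rate $R$, this gives the standard bound
$$\nu(X)\le R\,|X|.\tag{1}$$

## III. From Bit Erasures to Block Erasures

Throughout this section we assume the hypotheses of Theorem I.2. Put
$$\delta=(p^*-p)/4,\qquad p_1=p+3\delta,\qquad \ell=\lfloor K\ln N\rfloor.$$
The constant $K$ is chosen at the end, in terms of $p,p^*,\alpha$ only. The length $N$ is sufficiently large in terms of all these constants.

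### A. Short Words of Punctured Codes

**Definition III.1.** For a set $S$ of coordinates, an *$S$-word* is a set $a$ disjoint from $S$ with $0<|a|\le\ell$ and $\sigma(a)\in W(S)$. The last condition says that $a$ is the part of a codeword lying outside $S$.

There are no $\varnothing$-words, by condition 2. If $a$ is an $S$-word and $S\subset S'$, then $a\setminus S'$ is empty or an $S'$-word.

**Lemma III.1.** *Every fixed $a$ with $0<|a|\le\ell$ satisfies*
$$\Pr\big(\sigma(a)\in W(T(E_{p^*}))\big)\le N^{-\alpha/2}.$$

*Proof.* Apply condition 2 to the code generated by $\mathscr C$ and the orbit of $a$. It shows that $D>N^{1-\alpha/2}$ in Lemma II.1. The probability in question is unchanged when $a$ is replaced by $ga$. It is therefore at most $\mathbb E|T(E_{p^*})|/D\le N^{-\alpha/2}$. ∎

**Lemma III.2.** *Let $\mathscr D$ be a space of vectors supported in $E$, with $\sigma(\mathscr D)\subset W(S)$. The restriction of $\mathscr D$ to $E\setminus T(E)$ has dimension at most $|S|$.*

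*Proof.* A vector of $\mathscr D$ with zero syndrome is supported in $T(E)$. Hence the restriction map factors through $\sigma(\mathscr D)$. ∎

The next lemma confines nearly all of a packing of erased $S$-words to a small set that depends only on $S$.

**Lemma III.3.** *There is $\gamma=\gamma(p,p^*,\alpha)>0$ such that every $S$ has a set $Y(S)$, disjoint from $S$, with the following properties.*

1. *$|Y(S)|\le N^{\alpha/3}|S|$.*
2. *Call an $S$-word "stray" if it is not contained in $Y(S)$. The largest packing of stray $S$-words inside $E_{p_1}$ has expected size at most $N^{-\gamma}|S|$.*

*Proof.* We may assume $S\ne\varnothing$. A *thinning* of $E_{p^*}$ keeps each point independently with probability $p_1/p^*$, and is distributed as $E_{p_1}$. Two conditionally independent thinnings satisfy (F1) with some $c=c(p,p^*)$.

*Part 1: Choice of $Y(S)$.* Let $q(y)$ be the probability that $y$ belongs to an $S$-word contained in $E_{p_1}$. Define $q^*(y)\ge q(y)$ in the same way using $E_{p^*}$.

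Let $f$ be the conditional probability, given $E_{p^*}$, that a thinning contains an $S$-word through $y$. By Cauchy–Schwarz and (F1),
$$q(y)^2\le\Pr(f>0)\,\mathbb Ef^2\le q^*(y)\,q(y)^{1+c}.$$
Thus $q(y)\le q(y)^c\,q^*(y)$.

Apply Lemma III.2 to the span of the $S$-words in $E_{p^*}$. Its restriction outside $T(E_{p^*})$ is spanned by at most $|S|$ restricted $S$-words. Hence all these words together cover at most $\ell|S|$ points outside $T(E_{p^*})$. Taking expectations,
$$\sum_y\big(q^*(y)-N^{-\alpha}\big)_+\le\ell|S|.$$

Put $\theta=N^{-c\alpha/4}$. Call $y$ *light* if $q(y)\le2N^{-\alpha}$, *heavy* if $q(y)\ge\theta$, and *medium* otherwise. The last display shows that $q^*$ sums to at most $2\ell|S|$ over the heavy and medium points. Let $Y=Y(S)$ be the set of heavy points. Then
$$|Y|\le2\ell|S|/\theta,\qquad\sum_{y\text{ medium}}q(y)\le2\ell\theta^c|S|.\tag{2}$$
This proves property 1. It also bounds the expected number of words in a packing that contain a medium point.

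*Part 2: Multiplying packings of light points.* Consider the stray $S$-words with no medium point. Let $\mu$ be the expected size of their largest packing in $E_{p_1}$. Let $\mathcal B$ be the family of sets $a\setminus Y$ obtained from all such words $a$. Each member of $\mathcal B$ is nonempty, consists of at most $\ell$ light points, and has syndrome in $W(S\cup Y)$. Write $\pi(E)$ for the largest size of a packing of members of $\mathcal B$ in $E$.

Take $J=\lfloor N^{c\alpha/2}\rfloor$ conditionally independent thinnings of $E_{p^*}$. In each, use a fixed rule to choose a largest packing of the stray words under consideration, and delete the points of $Y$.

Let $u(y)$ be the probability that one resulting packing covers $y$. Then $u(y)\le2N^{-\alpha}$ and $\sum_yu(y)\le\ell\mu$. By (F1), the expected number of its members that meet any of the other packings is at most
$$J\sum_yu(y)^{1+c}\le J(2N^{-\alpha})^c\ell\mu\le\mu/2.$$
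Discarding all such members from all $J$ packings leaves one packing in $E_{p^*}$. Therefore
$$\mathbb E\pi(E_{p^*})\ge J\mu/2.\tag{3}$$

*Part 3: An upper bound on $\pi$.* We use two independent samples, in the manner of Vapnik and Chervonenkis [15]. Let $E,E'$ be independent copies of $E_{p^*}$, and put $r=|S\cup Y|$.

Let $V(E)$ be the span of those syndromes of members of $\mathcal B$ that lie in $W(T(E))$. It is spanned by at most $r$ such syndromes, so it has at most $N^{2\ell r}$ possible values. For each possible value $V$, define $\pi_V$ as we defined $\pi$, using only the members with syndrome outside $V$.

A member of $\mathcal B$ inside $E$ with syndrome outside $V(E)$ has a point outside $T(E)$. Disjoint members of this kind have independent restrictions to $E\setminus T(E)$. Lemma III.2, applied with $S\cup Y$, gives $\pi_{V(E)}(E)\le r$.

Put $b=\lceil48\ell^2r\ln N\rceil$. By (F2),
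$$\Pr\big(\pi_{V(E)}(E')\ge b\big)\le\sum_V\Pr(\pi_V(E)\le r)\Pr(\pi_V(E')\ge b)\le N^{2\ell r}N^{-3\ell r}\le\frac1N.$$
Hence $\mathbb E\pi_{V(E)}(E')\le b+1$.

Now choose a largest packing of members of $\mathcal B$ in $E'$, without reference to $E$. By Lemma III.1, each member has syndrome in $V(E)$ with probability at most $N^{-\alpha/2}\le1/2$. Thus
$$\mathbb E\pi(E')\le2\,\mathbb E\pi_{V(E)}(E')\le2(b+1).$$
Together with (2) and (3), this gives
$$\mu\le4(b+1)/J=O\big(\ell^3N^{-c\alpha/4}\ln N\big)\,|S|.$$
Adding the contribution of the medium points proves property 2 with $\gamma=c^2\alpha/5$. ∎

### B. Absorbing Short Words

Let $\Gamma_E(S)$ be the union of $S$ and all $S$-words contained in $E$. Let $\Gamma^j_E$ be the $j$-fold iterate of this operation, with $\Gamma^0_E(S)=S$. These sets increase with both $S$ and $E$, and do not depend on $E\cap S$. Put $L=\lceil\ln N\rceil$.

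**Lemma III.4.** *For every fixed $S$ and $E=E_{p_1}$,*
$$\mathbb E\,|\Gamma^L_E(S)|\le4\ell|S|.$$

*Proof.* *Part 1: A greedy process.* Start with $S_0=S$. In round $i$, scan the $S_i$-words in a fixed order. Keep a word if it lies in $E$ and is disjoint from those already kept. Add the kept words to $S_i$ to obtain $S_{i+1}$.

Consider any $S_i$-word in $E$. Until it is completely absorbed, its remaining part meets a kept word in every round. Hence $\Gamma_E(S_i)\subset S_{i+\ell}$. With $M=\ell L$, it suffices to bound $\bar s=\mathbb E|S_M|$.

The history of the process says that the kept words are erased and that certain other words are not completely erased. Outside $S_i$, this is conditioning on a decreasing event. By Harris's inequality and Lemma III.3, the expected number of stray words kept in all $M$ rounds is at most $MN^{-\gamma}\bar s$.

Let $X$ be the union of the kept words that were not stray, and let $Q=\bigcup_{i<M}Y(S_i)$. Then $X\subset Q\cap E$ and
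$$\bar q:=\mathbb E|Q|\le MN^{\alpha/3}\bar s.\tag{4}$$
Each kept word raises $\nu$ by at least one, so $\nu(S_M)\ge(|S_M|-|S|)/\ell$. Removing $S$ and the stray words from $S_M$ gives
$$\mathbb E\nu(X)\ge\frac{\bar s-|S|}{\ell}-|S|-\ell MN^{-\gamma}\bar s.\tag{5}$$

*Part 2: Many copies fit into one erasure pattern.* We claim that
$$\mathbb E\nu(X)\le2N^{-\alpha/2}\,\bar q.\tag{6}$$
We may assume $\bar q>0$.

Expose the process as follows. Before round $i$, *query* the previously unqueried points of $Y(S_i)$ one at a time, revealing whether they are in $E$. Then reveal the words kept in that round. At every moment, the unrevealed bits are independent bits conditioned on a decreasing event. Each query therefore finds an erasure with conditional probability at most $p_1$.

Run $J$ independent copies in succession, each moved by an independent uniform element of $G$. Denote their outputs by $(X_k,Q_k)$. Let $Z$ consist of the points found to be erased by the first copy that queries them.

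The set $Z$ is stochastically dominated by $E_{p_1}$. To see this, give each point $y$ an independent uniform variable $U_y\in[0,1]$. Answer the first query of $y$ by comparing $U_y$ with its conditional erasure probability, and use separate randomness for everything else. Then $Z\subset\{y:U_y\le p_1\}$.

The sets $X_k\setminus(Q_1\cup\dots\cup Q_{k-1})$ are disjoint subsets of $Z$. By transitivity, $\mathbb E|Q_k\cap Q_{k'}|=\bar q^{\,2}/N$ for $k\ne k'$. Since $\nu(E)\le|T(E)|$, condition 1 yields
$$N^{1-\alpha}\ge\mathbb E\nu(Z)\ge J\,\mathbb E\nu(X)-\binom J2\frac{\bar q^{\,2}}N.$$
Taking $J=\lceil N^{1-\alpha/2}/\bar q\rceil$ proves (6).

Finally, (4)–(6) give
$$\bar s\left(\frac1\ell-\ell MN^{-\gamma}-2MN^{-\alpha/6}\right)\le2|S|.$$
For large $N$, the factor in parentheses is at least $1/(2\ell)$. ∎

### C. Proof of Theorem I.2

Suppose that $P_b(p)>N^{-2}$. Let $s\in[p,p+\delta]$ and $t\in[p+2\delta,p_1]$. Give each coordinate $y$ independent bits $\omega_y$ and $\omega'_y$, of biases $t$ and $s/t$, and set
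$$E_t=\{y:\omega_y=1\},\qquad E_s=\{y:\omega_y=\omega'_y=1\}.$$
Both biases are bounded away from $0$ and $1$ in terms of $p$ and $p^*$. Fix a coordinate $x$. For $0\le j\le L$, consider the increasing event
$$A_j=\{x\in\Gamma^j_{E_t}(T(E_s))\},\qquad F_j(s,t)=\Pr(A_j).$$

*Part 1: Choice of parameters.* Conditioning on $T(E_s)=S$ imposes a decreasing event on the bits outside $S$, namely that no codeword in $E_s$ leaves $S$. Harris's inequality, Lemma III.4 and transitivity give
$$N^{-2}<P_b(s)\le F_j(s,t)\le4\ell P_b(s)\le4\ell N^{-\alpha}.\tag{7}$$

The function $F_j(s,t)$ is nondecreasing in each of $s,t,j$. Choose $s$, $t$ and $j\in\{1,\dots,L\}$ uniformly and independently from their ranges. By (7), the nonnegative quantities
$$\partial_s\ln F_j,\qquad\partial_t\ln F_j,\qquad\ln(F_j/F_{j-1})$$
have means at most $2\delta^{-1}\ln N$, $\delta^{-1}\ln(4\ell)$ and $L^{-1}\ln(4\ell)$, respectively. By Markov's inequality, we can fix $s,t,j$ so that each is at most four times its bound. Writing $F=F_j(s,t)$, we obtain
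$$\partial_sF\le\frac8\delta F\ln N,\qquad\partial_tF=o(F\ln N),\qquad\Pr(A_j\setminus A_{j-1})=o(F).\tag{8}$$

*Part 2: Pivotal bits come in large groups.* Let $h_1$ count the bits $\omega'_y$ that are pivotal for $A_j$. Whenever $\omega'_y$ is pivotal, so is $\omega_y$. Let $h_2$ count the remaining pivotal bits $\omega_y$, so that $h_{A_j}=2h_1+h_2$. Applying (F3) with the parameters $s/t$ and $t$ gives
$$\mathbb Eh_1=s\,\partial_sF,\qquad\mathbb Eh_2=t\,\partial_tF.\tag{9}$$

We claim that on $A_{j-1}$, either $h_1=0$ or $h_1>\ell$. Suppose that $\omega'_y$ is pivotal. Then $y\in T(E_s)$, and $\mathscr C(E_s\setminus\{y\})$ is a hyperplane of $\mathscr C(E_s)$. Put
$$S=T(E_s\setminus\{y\}),\qquad a=T(E_s)\setminus S.$$
Every word of $\mathscr C(E_s)$ outside this hyperplane has $a$ as its part outside $S$. Removing any point $z\in a$ from $E_s$ therefore leaves the same hyperplane. Hence every $\omega'_z$ with $z\in a$ is pivotal.

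If $|a|\le\ell$, then $a$ is an $S$-word in $E_t$, so $T(E_s)\subset\Gamma_{E_t}(S)$. On $A_{j-1}$ this gives $x\in\Gamma_{E_t}^j(S)$, contradicting the pivotality of $\omega'_y$. The claim follows.

*Part 3: Isoperimetry.* By the claim, (8) and (9),
$$\Pr(h_1>0)\le\Pr(A_j\setminus A_{j-1})+\frac{\mathbb Eh_1}{K\ln N}\le\left(\frac8{\delta K}+o(1)\right)F.$$
Cauchy–Schwarz now gives
$$\mathbb E\sqrt{h_{A_j}}\le\sqrt{2\Pr(h_1>0)\,\mathbb Eh_1}+\sqrt{F\,\mathbb Eh_2}\le\left(\frac{12}{\delta\sqrt K}+o(1)\right)F\sqrt{\ln N}.$$
On the other hand, (F4) and (7) give
$$\mathbb E\sqrt{h_{A_j}}\ge\kappa F\sqrt{(\alpha/2)\ln N},$$
where $\kappa$ depends only on $p$ and $p^*$. These bounds contradict each other when $K>288/(\delta^2\kappa^2\alpha)$ and $N$ is large. ∎

## IV. Minimum Distance of Doubly Transitive Codes

### A. Affine Groups

The main case concerns codes on a finite field. The relation between rate and dual distance of affine-invariant codes was studied by Ben-Sasson and Sudan [16]. Our proof uses a rank argument in the style of Nisan and Wigderson [17].

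**Lemma IV.1.** *Let $\mathbb F=\mathbb F_{2^m}$, and let $H\le\mathbb F^*$ have index at most $m$. Suppose a binary code $\mathscr C$ on $\mathbb F$ is invariant under translations and under multiplication by $H$. If it has a nonzero word $a$ of weight at most $m^{1.1}$, then its rate is $1-o(1)$ as $m\to\infty$.*

*Proof.* For $w\subset\mathbb Z_m$, put $x^w=\prod_{i\in w}x^{2^i}$. These monomials form a basis of the functions on $\mathbb F$. Hence any $f:\mathbb F\to\mathbb F$ is determined by its moments $M_w(f)=\sum_xf(x)x^w$.

Let $j$ be the least size of a set $w$ with $M_w(a)\ne0$, and let $\mathcal S$ be the family of such sets of size $j$. Squaring the moments shows that $\mathcal S$ is invariant under cyclic shifts.

Consider the matrix with entries
$$\sum_{x\in a}x^ux^v,\qquad|u|=\lfloor j/2\rfloor,\quad|v|=\lceil j/2\rceil.\tag{10}$$
Its rank is at most $|a|$. If $u$ and $v$ intersect, then $x^ux^v$ is a monomial $x^w$ with $|w|<j$. An entry is therefore nonzero exactly when $u\cup v\in\mathcal S$. Restricting to subsets of one member of $\mathcal S$ gives
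$$m^{1.1}\ge\binom j{\lfloor j/2\rfloor}\ge\frac{2^j}{j+1}.$$
So $2^j\le m^{1.15}$ for large $m$.

*Part 1: A lower bound on the dimension.* We show that $\dim\mathscr C$ is at least the number of sets containing a member of $\mathcal S$. We work in the $\mathbb F$-span of $\mathscr C$, which has the same dimension.

Distinct sets $w,w'$ of size $j$ give distinct characters $\lambda\mapsto\lambda^w$ of $H$. Indeed, $w\cup w'$ misses a cyclic interval of length at least $m/(2j)-1$. After a common shift, both exponents $\sum2^i$ are below $2^{m+1-m/(2j)}<|H|$, so they are distinct modulo $|H|$.

Fix $e\in\mathcal S$. Since $|H|$ is odd, we may project $a$ onto an eigenspace of $H$. This gives a vector $f$ in the span whose only nonzero moment with $|w|\le j$ is $M_e(f)$.

The translate of $f$ by $\beta$ has moments $\sum_{v\subset w}\beta^vM_{w\setminus v}(f)$. The functions $\beta\mapsto\beta^v$ are linearly independent, so the vector multiplying each $\beta^v$ also lies in the span. If $v\cap e=\varnothing$, its only nonzero moment with $|w|\le j+|v|$ is at $w=e\cup v$. Vectors obtained in this way for distinct sets $w$ are independent, which proves the claim.

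*Part 2: Most sets contain a member of $\mathcal S$.* This is clear if $j=0$. Otherwise, choose $n\ge m/j^2$ pairwise disjoint cyclic shifts $e_1,\dots,e_n$ of a member of $\mathcal S$. Let $w$ be a uniformly random subset of $\mathbb Z_m$.

Case (a): $2^j\le m^{0.9}$. The probability that $w$ contains no $e_i$ is at most $\exp(-n2^{-j})=o(1)$.

Case (b): $m^{0.9}<2^j\le m^{1.15}$. Join $i$ and $i'$ by an edge if some member of $\mathcal S$ has $\lfloor j/2\rfloor$ points in one of $e_i,e_{i'}$ and its remaining points in the other. Assign one such member to each edge.

An independent set of size $I$ gives a submatrix of (10) of order $I\binom j{\lfloor j/2\rfloor}$ with exactly one nonzero entry in each row and column. Hence $I\le(j+1)m^{0.2}$. By Turán's theorem, there are at least $m^{1.78}$ edges for large $m$.

Let $X$ count the edges whose assigned sets lie in $w$. Disjoint edges give independent events. For two adjacent edges, the union of the assigned sets has size at least $j+\lfloor j/2\rfloor$. Therefore
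$$\Pr(X=0)\le\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\frac{1+2m\,2^{-\lfloor j/2\rfloor}}{\mathbb EX}\le\frac{2^j+3m\,2^{j/2}}{m^{1.78}}=o(1).\qquad∎$$

**Lemma IV.2.** *Let $\mathscr C$ be invariant under a doubly transitive affine group on $V=\mathbb F_2^m$ containing the translations. If $\mathscr C$ has a nonzero word $a$ of weight $O(m)$, then its rate is $1-o(1)$.*

*Proof.* By Hering's theorem [18, Appendix], for large $m$ the stabilizer $G_0$ of the origin satisfies one of the following:

- $G_0\le\Gamma\mathrm L(1,2^m)$;
- $G_0$ contains $\mathrm{SL}(k,q)$, with $q^k=2^m$ and $k\ge2$;
- $G_0$ contains $\mathrm{Sp}(2k,q)$, with $q^{2k}=2^m$;
- $G_0$ contains $G_2(q)$, with $q^6=2^m$.

In the first case, $|G_0\cap\mathbb F_{2^m}^*|\ge(2^m-1)/m$, and Lemma IV.1 applies. The third case reduces to the second, since $\mathrm{Sp}(2k,q)$ contains $\mathrm{SL}(2,q^k)$.

In the other cases, sum each codeword over the cosets of a subspace $U$ to obtain a code on $V/U$. This does not increase the rate. For $|U|=2$, the new code is isomorphic to $(1+\tau)\mathscr C$ for a translation $\tau$. Since $(1+\tau)^2=0$, its dimension is at most half that of $\mathscr C$. The general case follows by iteration. If $U$ avoids the nonzero differences of points of $a$, the image of $a$ still has weight $|a|$.

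For $\mathrm{SL}(k,q)$, there are at least $2^{m/2}>|a|^2$ lines through the origin, so some line $U$ avoids these differences. Its stabilizer induces $\mathrm{GL}(k-1,q)$ on the quotient, and this group contains $\mathbb F_{q^{k-1}}^*$.

For $G_2(q)$, we have $q>|a|^2$, so some hyperplane $U$ avoids the differences. The group is transitive on nonzero linear functionals. The stabilizer of $U$ therefore induces all of $\mathbb F_q^*$ on $V/U$.

In both cases the quotient has binary dimension at least $m/6$, and Lemma IV.1 applies to it. ∎

### B. All Doubly Transitive Groups

**Theorem IV.1.** *Doubly transitive binary linear codes with $N\to\infty$ and rates bounded away from $0$ and $1$ satisfy $d_{\min}/\ln N\to\infty$.*

*Proof.* Suppose that, along a subsequence, there are nonzero words $a$ of weight $O(\log N)$. By the classification [19, Section 7.7], a doubly transitive group of large degree is affine, or has one of the following socles in its standard actions: $A_N$, $\mathrm{PSL}(k,q)$, $\mathrm{PSU}(3,q)$, $\mathrm{Sz}(q)$, $\mathrm{Ree}(q)$ or $\mathrm{Sp}(2m,2)$.

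In each of the following cases, the binary permutation module has a composition factor of dimension $N-o(N)$.

- For affine groups of odd degree, $A_N$, $\mathrm{Sz}(q)$, $\mathrm{PSL}(k,q)$ with $k\ge3$ and $q$ odd, and $\mathrm{PSL}(2,q)$ and $\mathrm{PSU}(3,q)$ with $q$ even, the dimension is at least $N-2$ [20].
- For $\mathrm{PSU}(3,q)$ with $q$ odd, we have $N=q^3+1$, and the dimension is $q^3-O(q^2)$ [21].
- For $\mathrm{Ree}(q)$, we have $N=q^3+1$, and the dimension is $q^3-O(q^{5/2})$ [22].

Every invariant code in these cases has rate $o(1)$ or $1-o(1)$. Lemma IV.2 excludes affine groups of even degree. Three families remain.

Case (a): $\mathrm{PSL}(2,q)$ with $q$ odd. This is the classical square-root argument. Puncture at $\infty$ to obtain an ideal in the group algebra of $(\mathbb F_q,+)$, invariant under multiplication by nonzero squares. By transitivity, it has a word $b$ of odd weight at most $|a|$.

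The dimension of this ideal is less than $q-1$, so the Fourier transform of $b$ vanishes on all nonzero squares or on all nonsquares. The convolution of $b$ with a nonsquare dilate of $b$ is then the all-one word. Hence $|a|^2\ge q$, a contradiction.

Case (b): $\mathrm{PSL}(k,q)$ with $q$ even and $k\ge3$. Let $X$ be a hyperplane complement that meets $a$. The translations of $X$ fix that hyperplane pointwise. Since $a\cap X$ is neither empty nor all of $X$, some translation $\tau$ gives a nonzero word $a+\tau a\in\mathscr C(X)$ of weight at most $2|a|$.

The stabilizer of $X$ acts on it as a doubly transitive affine group, and $|X|\ge N/2$. By Lemma IV.2, $\nu(X)/|X|\to1$, contradicting (1).

Case (c): $\mathrm{Sp}(2m,2)$. The coordinates are the quadratic forms $x\cdot y+u\cdot x+v\cdot y$, where $u,v\in\mathbb F_2^m$ and $u\cdot v$ has a prescribed value. Let $X_v$ be the fibre with a given $v$. After applying an automorphism, we may assume that $a$ misses $X_0$ and meets some $X_{v_0}$.

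The symplectic map $(x,y)\mapsto(x,y+(w\cdot x)w)$ acts on the coordinates by
$$\tau_w(u,v)=\big(u+(1+w\cdot v)w,\ v\big).$$
Choose $w$ uniformly in $v_0^\perp$, and replace $a$ by $a+\tau_wa$. No new fibre becomes occupied. Each occupied fibre other than $X_{v_0}$ is cleared with probability at least $1/2$. Thus at least a third of them are cleared with probability at least $1/4$. The fibre $X_{v_0}$ is cleared with probability at most $|a|/2^{m-1}$.

We can therefore clear a third of the other occupied fibres, keep $X_{v_0}$ occupied, and at most double the weight. Repeating this gives a nonzero word of $\mathscr C(X_{v_0})$ of weight $O(m^3)$.

The maps $\tau_w$ supply all translations of $X_{v_0}$. The maps $(u,v)\mapsto(A^Tu,A^{-1}v)$ with $Av_0=v_0$ supply all invertible linear parts. Thus $\mathscr C(X_{v_0})$ is invariant under $\mathrm{AGL}(m-1,2)$, and so it is an RM code [23]. Its distance is $O(m^3)$, so its order is $m-O(\log m)$ and its rate tends to $1$. This again contradicts (1). ∎

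### C. Achieving the BEC Capacity

*Proof of Theorem I.1.* The claim about the distance is Theorem IV.1. Fix $p<p'<p^*<p''<1-R$.

Let $\psi(t)=P_b(t)/t$ be the EXIT function. By [1], $\psi$ is increasing, its integral over $[0,1]$ is the rate, and double transitivity gives
$$\psi'\ge c_0\ln(N-1)\,\psi(1-\psi)$$
for an absolute constant $c_0>0$. The integral identity keeps $\psi(p'')$ bounded away from $1$. Integrating the inequality from $p^*$ to $p''$ gives $P_b(p^*)\le N^{-\alpha}$ for some $\alpha\in(0,1]$ and all large $N$.

The codes in condition 2 of Theorem I.2 are themselves doubly transitive, with rates tending to $R$. Theorem IV.1 therefore verifies that condition for every fixed $K$ and all large $N$. Hence $P_B(p')\le1/N$.

Finally, Tillich and Zémor [10] show that $P_B(p')\le1/2$ implies $P_B(p)\le e^{-c_1d_{\min}}$, where $c_1>0$ depends only on $p$ and $p'$. Erasing one minimum weight word gives the lower bound $P_B(p)\ge p^{d_{\min}}$. ∎

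## V. Discussion

On the BEC, double transitivity gives capacity in Shannon's sense. Example I.1 shows that the block-decoding question of [3] has a negative answer for its full family of abelian codes. The Berman codes of that paper with $n\ge3$ are not doubly transitive, and Theorem I.1 makes no claim about them.

Two questions remain outside the present argument.

1. Theorem I.2 concerns erasures, and Corollary I.1 falls short of capacity on other BMS channels. Does condition 2 force the bit and block thresholds to agree on those channels too?
2. Our proof needs a fixed gap to capacity. It does not decide whether quadratic residue or BCH codes remain reliable at a gap of $N^{-c}$.
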